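\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bdd}{\partial}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Distance $d$ links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a link $L\subset S^3$ has a bridge sphere with $b\ge 3$ bridges and distance $d\ge 2$. We prove that at least one of the following holds:
\begin{itemize}
\item $L$ has an essential meridional sphere with at most $(2b-4)d$ punctures.
\item $b\ge 4$, and one band move inside a Montesinos tangle lowers either the distance or a secondary complexity, the weight.
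\item One band move lowers the distance.
\end{itemize}
This extends a theorem of Blair, Campisi, Johnson, Taylor and Tomova from distance two to every distance, and removes their Montesinos alternative when $b=3$. We deduce a dichotomy for genus two Heegaard splittings of every distance $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

An essential surface bounds the Hempel distance \cite{He} of every Heegaard splitting \cite{Ha} and of every bridge surface \cite{BS}. Structure theorems in the other direction, which start from the distance and look for a surface, have concerned small distances. For distance one there is Thompson's work on thin position \cite{Th}. For distance two, Blair, Campisi, Johnson, Taylor and Tomova \cite[Theorem 1.1]{BCJTT} found three possibilities: the link has an essential meridional sphere, or it is the union of a Montesinos tangle and an essential tangle, or it arises by banding from a bridge sphere of distance at most one. They asked whether 3-bridge spheres of each distance can be classified, and whether a few basic operations suffice to lower bridge number or distance \cite[Section 5.2]{BCJTT}.

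We prove a structure theorem for all distances. A \emph{band move} inserts a half twist between two strands along the bridge sphere, so it preserves the number of bridges. The other terms are defined in Section~\ref{sect:defs}.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a bridge sphere for a link $L\subset S^3$, with $b\ge3$ bridges and distance $d\ge2$. Then at least one of the following holds:
\begin{enumerate}
\item The exterior of $L$ contains an essential meridional sphere with at most $(2b-4)d$ punctures.
\item $b\ge4$ and $\Sigma$ has a Montesinos step. One band move turns $\Sigma$ into a bridge sphere of smaller distance, or of the same distance and smaller weight.
\item $\Sigma$ has a shortcut. One band move turns $\Sigma$ into a bridge sphere of smaller distance.
\end{enumerate}
\end{theorem}

Thus, in the absence of an essential meridional sphere, a single band move always lowers the pair (distance, weight) lexicographically. Two band moves lower the distance of any such $\Sigma$ (Remark~\ref{rem:two}), so it matters that only one is used. Conclusion (1) cannot be omitted for any $b$ or $d$ (Proposition~\ref{prop:examples}).

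When $d=2$, conclusion (3) is the banding of \cite{BCJTT}. The theorem then adds that their Montesinos case is needed only for $b\ge4$, and that the links left in it are also one band move from simpler links. Their finer description of that case, by a rational tangle or an annulus, is neither used nor reproved here.

With three bridges we obtain a dichotomy at every distance.

\begin{corollary}\label{cor:three}
Let $\Sigma$ be a 3-bridge sphere for $L$ of distance $d\ge2$. Then either $L$ has an essential meridional sphere with at most $2d$ punctures, or one band move lowers the distance of $\Sigma$. Moreover, $d=2$ if and only if $L$ has an essential four-punctured sphere or $\Sigma$ is banded.
\end{corollary}

In particular, the separate case of small Montesinos knots in \cite[Corollary 1.2]{BCJTT} is unnecessary, provided that we allow banding from links. Passing to double branched covers gives the following.

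\begin{corollary}\label{cor:genustwo}
Suppose that a closed orientable 3-manifold $M$ has a genus two Heegaard splitting of distance $d\ge2$. Then either $M$ contains an incompressible surface of genus between $1$ and $d-1$, or composing the gluing map with one Dehn twist lowers the distance.
\end{corollary}

Splittings of distance two were studied by Hempel \cite{He} and Thompson \cite{Th2} in genus two, and by Rubinstein and Thompson \cite{RT} in general. We take two ideas from \cite{BCJTT}: the choice of a smallest bicompressible subdisk, and a sweepout argument in the style of Gabai \cite{Ga}. Our sphere follows a geodesic in the curve complex, and for $d=2$ it is the sphere used in \cite{BCJTT}. Similar constructions occur in the work of Hatcher and Thurston \cite{HT}, in the vertical spheres of Finkelstein and Moriah \cite{FM} and Wu \cite{Wu}, and in Johnson's paper \cite{Jo}.

We have not been able to decide whether conclusion (2) can be deleted when $b\ge4$.

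Section~\ref{sect:defs} contains the constructions, and Section~\ref{sect:lemmas} the lemmas on compressing disks. The results above are proved in Section~\ref{sect:proof}.

\section{Definitions and Constructions}\label{sect:defs}

\subsection{Bridge spheres and distance}
Surfaces are transverse to $L$. The points of $L$ on a surface $X$ are its \emph{punctures}, and $|X|$ is their number. Curves, properly embedded arcs and compressing disks avoid $L$, and isotopies preserve $L$. A curve in a sphere is \emph{essential} if each side has at least two punctures. A properly embedded arc in a disk is \emph{essential} if each side has at least one. By parity, a compressing disk for a sphere has essential boundary. An incompressible sphere with at least four punctures is an essential meridional sphere.

A tangle is \emph{rational} if its strands have disjoint bridge disks. We use freely the standard fact that a compressing disk cuts a rational tangle into two rational tangles.

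The bridge sphere $\Sigma$ bounds rational tangles $B^\up$ and $B^\dn$ with $b\ge3$ strands each. An \emph{edge} is an embedded arc $e\subset\Sigma$ that joins two punctures and contains no others. We write $\bdd\eta(e)$ for the boundary of its regular neighborhood. An \emph{upper shadow} is the edge in the boundary of a bridge disk in $B^\up$. An \emph{upper curve} is the boundary of a compressing disk in $B^\up$. Lower shadows and curves are defined likewise. The \emph{distance} $d$ of $\Sigma$ is the distance, in the curve complex of the punctured sphere, between the set $\D^\up$ of upper curves and the set $\D^\dn$ of lower curves. We assume that $d\ge2$.

\subsection{Band moves and shortcuts}\label{sect:band}
Let $\tau$ be a half twist about an edge. Regluing $B^\dn$ by $\tau$ is a \emph{band move}. It inserts one crossing, which changes $L$ by a band surgery. The new bridge sphere has upper curves $\D^\up$ and lower curves $\tau(\D^\dn)$. Up to homeomorphism, this is the same as regluing $B^\up$ by $\tau^{-1}$. We will use the following elementary fact.

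\begin{itemize}
\item[(T)] Two edges that meet only in one common endpoint are sides of an unpunctured triangle. A half twist about the third side carries one to the other.
\end{itemize}

A \emph{shortcut} consists of essential curves $c,c'$ with
\[
d(\D^\up,c)+d(c',\D^\dn)\le d-2,
\]
together with an edge that misses one of them and crosses the other exactly once. We call $\Sigma$ \emph{banded} if there is such an edge for some $c\in\D^\up$ and $c'\in\D^\dn$. For $d=2$ the two notions agree.

Suppose that an edge $a$ crosses the boundary of an upper compressing disk $D$ exactly once. Then:
\begin{itemize}
\item[(P)] There are upper shadows $s_1,s_2$ such that $s_1\cup a\cup s_2$ is an embedded arc.
\end{itemize}
Indeed, $D$ cuts $B^\up$ into two rational tangles. In the boundary of each, the union of $D$ with half of $a$ has a once-punctured disk as a neighborhood. So a complete system of shadows can be isotoped to meet this union only at the puncture. This is a form of the pop-over lemma used in \cite{BCJTT}. The band move that carries $s_1$ to $a$ replaces two adjacent bridges by two nested ones. If $a$ misses a lower curve, this move is the inverse of the banding in \cite[Section 2.5]{BCJTT}.

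\subsection{Geodesics and weight}
A \emph{geodesic} is a path $\gamma_0,\dots,\gamma_d$ in the curve complex from $\D^\up$ to $\D^\dn$. For $0<i<d$, the curves $\gamma_{i-1}$ and $\gamma_{i+1}$ intersect, so they lie in the same disk $F_i$ bounded by $\gamma_i$. Let $G_i$ be the other disk. Then $|G_i|\ge2$, and $G_i\cap G_{i+1}=\emptyset$ for $1\le i\le d-2$. The \emph{weight} of the geodesic is $\sum_{i=1}^{d-1}|F_i|$. The \emph{weight} of $\Sigma$ is the least weight of a geodesic.

\subsection{Blocks}
We consider tangles with some disjoint punctured disks \emph{marked} in the boundary. A \emph{bad disk} is a compressing disk for the boundary sphere whose boundary either misses the marked disks or meets their union in a single arc.

A \emph{half-block} over a punctured disk $F$ is a tangle in $F\times[0,1]$, with $F=F\times\{0\}$. Its \emph{face} is $F\times\{1\}$ and its \emph{side} is $\bdd F\times[0,1]$. It is of one of two types.
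\begin{itemize}
\item \emph{Marked}: all strands are vertical, and the interior of the face contains one marked disk with at least two punctures.
\item \emph{Capped}: there is no marked disk. The strands are vertical arcs and at least one bridge, and the bridges have disjoint bridge disks with shadows in $F$.
\end{itemize}
A \emph{block} $Z=Z^\up\cup_F Z^\dn$ is a union of two half-blocks.

If $Z^\up$ is marked, its \emph{top curve} is the projection to $F$ of the boundary of the marked disk. If $Z^\up$ is capped, its \emph{top curves} are the boundaries of compressing disks for $F$ in $Z^\up$. A \emph{top arc} is an essential arc $\alpha\subset F$ that bounds a disk $\Delta_\alpha\subset Z^\up\setminus L$ together with two vertical arcs in the side and an arc in the face missing any marked disk. Bottom curves and arcs are defined in the same way. All are taken up to isotopy. We say that $Z$ is:
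\begin{itemize}
\item \emph{filled} if every top curve intersects every bottom curve, and no essential arc misses both a top curve and a bottom curve;
\item \emph{split} if some top arc is disjoint from some bottom arc;
\item \emph{short} if, possibly after exchanging top and bottom, the subdisk of $F$ bounded by some top curve meets some bottom curve or bottom arc in a single essential arc.
\end{itemize}

\subsection{Staircases and Montesinos steps}
Fix a geodesic. Choose a maximal family of disjoint bridge disks in $B^\up$ with shadows in $F_1$. It is nonempty because $\gamma_0\subset F_1$. A regular neighborhood $U^\up$ in $B^\up$ of $F_1$ and these disks is a capped half-block. Let $P^\up$ be its frontier. The rest of $B^\up$ is a rational tangle $Z_0$ with boundary $G_1\cup P^\up$, and we mark $G_1$. Define $U^\dn$, $P^\dn$ and $Z_d$ in the same way from $F_{d-1}$.

Insert $\Sigma\times[0,d-1]$ between $B^\up$ and $B^\dn$, with $\Sigma\times\{0\}=\bdd B^\up$. For $0<i<d$, let $Z_i=F_i\times[i-1,i]$, with $U^\up$ adjoined if $i=1$ and $U^\dn$ adjoined if $i=d-1$. This is a block over $F_i$. Its top half is marked by $G_{i-1}$ if $i>1$, and its bottom half by $G_{i+1}$ if $i<d-1$.

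The cylinder $G_i\times[i-1,i]$ joins a marked disk of $Z_{i-1}$ to one of $Z_{i+1}$. So the $Z_i$ with $i$ even, together with the cylinders joining them, form a ball $X_0$. Those with $i$ odd form the complementary ball $X_1$. The \emph{staircase} of the geodesic is the sphere
\[
C=\bdd X_0=\bdd X_1=P^\up\cup P^\dn\cup\bigcup_{i=1}^{d-1}\gamma_i\times[i-1,i]\ \cup\ \bigcup_{i=1}^{d-2}(F_i\cap F_{i+1})\times\{i\}.
\]

A \emph{Montesinos step} of $\Sigma$ is a split block $Z_i$ with $|F_i|\ge5$ belonging to a geodesic of least weight. Lemma~\ref{lem:split} explains the name: such a block is a union of two rational tangles along a disk. For $d=2$ that disk separates the maxima from the minima, as in the bridge-split tangles of \cite{BCJTT}.

\section{Simplifying compressing disks}\label{sect:lemmas}

We first reduce the search for a bad disk to the pieces of a tangle.

\begin{lemma}\label{lem:cut}
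Cut a tangle $X$ along disjoint punctured disks that miss its marked disks, and mark the cutting disks in the resulting pieces. Suppose that the cutting disks are incompressible in the pieces. If $X$ has a bad disk, then so does one of the pieces.
\end{lemma}

\begin{proof}
Choose a bad disk $D$ that meets the cutting disks in as few components as possible. By incompressibility there are no circles. Every arc is essential in its cutting disk. Otherwise, surgery along an outermost inessential arc gives two disks, and one of them is a bad disk with fewer intersections.

If there are no arcs, $D$ is bad in its piece, because an unpunctured disk bounded by $\bdd D$ could not contain a cutting disk. If there are arcs, $D$ has at least two outermost subdisks, and one of them misses the marked disks of $X$. Its boundary meets the cutting disks in one essential arc, so it is bad.
\end{proof}

\begin{lemma}\label{lem:split}
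In any block, each top arc misses some top curve, and each bottom arc misses some bottom curve. Now let $Z$ be filled.
\begin{enumerate}
\item No top curve misses a bottom arc, no bottom curve misses a top arc, and the marked disks are incompressible.
\item Let $\alpha$ and $\beta$ be disjoint top and bottom arcs. Write $F=E^\up\cup_\alpha R\cup_\beta E^\dn$. Then $|R|\ge1$, and every top curve missing $\alpha$ lies in $R\cup E^\dn$. The disk $\Delta_\alpha\cup R\cup\Delta_\beta$ cuts $Z$ into rational tangles $Y^\up$ and $Y^\dn$. If $|R|\ge2$, then $Y^\up$ is a block over $R\cup E^\dn$ whose top half is part of $Z^\up$ and whose bottom half is marked by $R$. The symmetric statements also hold.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z^\up$ is capped, surger its bridge disks along innermost and outermost subdisks of $\Delta_\alpha$, avoiding the arc in the face, until they miss $\Delta_\alpha$. Removing neighborhoods of the bridge disks leaves a product. So for either type of half-block, $\Delta_\alpha$ lies in a product and is isotopic there to a vertical disk. The frontier of a bridge disk, or the boundary of the marked disk, gives a top curve missing $\alpha$.

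The first two assertions of (1) follow from this and the definition of filled. A compression of the top marked disk would give a bottom curve inside that disk, and hence disjoint from the top curve. This proves (1).

A top curve missing $\alpha$ must cross $\beta$. So it lies in $R\cup E^\dn$, and $\alpha$ is not parallel to $\beta$. It follows also that the part of $Z^\up$ cut off over $E^\up$ contains no bridge and no marked disk. It is therefore a product, as is the part of $Z^\dn$ under $E^\dn$. Hence $Y^\up$ is the part of $Z^\up$ over $R\cup E^\dn$ with a collar attached along $E^\dn$. In its boundary, the cutting disk is isotopic to $R$.
\end{proof}

The next lemma adapts the sweepout of \cite[Section 3]{BCJTT} to blocks with marked disks.

\begin{lemma}\label{lem:sweep}
A filled block that contains a bad disk is short or split.
\end{lemma}

\begin{proof}
Choose a bad disk $D$ whose boundary meets the side of $Z$ in vertical arcs, as few as possible. Let their number be $2k$. If $k\ge1$, then $\bdd D$ has $k$ arcs in each face. At most one of these $2k$ arcs meets a marked disk, and we call it \emph{special}.

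Write $Z=N^\up\cup(F\times[-1,1])\cup N^\dn$, with $L$ vertical in the middle part. Here $N^\up$ is a thin neighborhood of the top face together with one arc for each bridge, rising from its maximum to that face. Then $D\cap N^\up$ consists of a collar of the part of $\bdd D$ in the top face and some \emph{caps}. The caps are meridian disks of the rising arcs, and each is bounded by a top curve. Choose $N^\dn$ likewise.

Put $D$ in Morse position in the middle part, with distinct critical values. At a regular level, $\Gamma_t=D\cap(F\times\{t\})$ consists of $k$ arcs and some circles. Call a circle \emph{trivial} if it bounds an unpunctured disk in its level. Trivial circles can be removed by disk swaps without changing $\bdd D$.

Every arc of $\Gamma_t$ is essential. Otherwise, remove the trivial circles and surger $D$ along an outermost inessential arc. The boundaries of the two resulting disks together have $2k-2$ vertical arcs and meet the marked disks in at most one arc. One of the two disks is bad, contrary to the choice of $k$.

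A \emph{witness} at level $t$ is a subdisk of $D$ such that:
\begin{itemize}
\item it is cut off by one arc or one nontrivial circle of $\Gamma_t$;
\item its interior meets $\Gamma_t$ only in trivial circles;
\item it does not contain the special arc.
\end{itemize}
It is \emph{high} or \emph{low} according as it leaves its frontier upward or downward. Removing trivial circles shows that the frontier of a high witness is a top curve or a top arc. The frontier of a low witness is a bottom curve or a bottom arc.

Suppose that every regular level has a witness, that level $1$ has a high one, and that level $-1$ has a low one. Then a high witness and a low witness occur at levels separated by at most one critical value. The intersections at two such levels can be isotoped to be disjoint in $F$. We therefore obtain:
\begin{equation}\label{eq:disjoint}
\text{a top curve or arc disjoint from a bottom curve or arc.}
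\end{equation}
Since $Z$ is filled, Lemma~\ref{lem:split}(1) shows that both must be arcs.

\textbf{Case 1: $k\ge1$.} The arcs of $\Gamma_t$ cut off at least two outermost subdisks of $D$, and one of them misses the special arc. That subdisk is a witness, or else it contains an innermost nontrivial circle, which bounds a witness. At level $1$, the collar of any nonspecial arc in the top face is a high witness. The same applies at level $-1$. So \eqref{eq:disjoint} shows that $Z$ is split, unless $k=1$ and there is a special arc.

In the remaining case, say that the special arc lies in the top face. Then $Z^\up$ is marked, so $\Gamma_1$ is a single arc, parallel to the special arc. The part of $D$ below it is a low witness. Hence $\Gamma_1$ is a bottom arc that meets the marked disk in a single arc. This arc is essential by Lemma~\ref{lem:split}(1), and $Z$ is short.

\textbf{Case 2: $k=0$.} Say that $\bdd D$ lies in the top face. If $Z^\up$ is marked, it is a product, so $\bdd D$ projects to a bottom curve. As $Z$ is filled, this curve meets the marked disk in a single essential arc, and $Z$ is short.

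Suppose that $Z^\up$ is capped. Its face is incompressible in $Z^\up$, since deleting the bridges leaves a product. So every regular level has a nontrivial circle, and hence a witness. The witnesses at level $-1$ are low. If there is a cap in $N^\up$, then \eqref{eq:disjoint} gives disjoint top and bottom curves. If there is none, then $\Gamma_1$ is a single circle bounding a low witness. This bottom curve misses a meridian of a rising arc, which is a top curve. Both possibilities contradict the assumption that $Z$ is filled.
\end{proof}

For small blocks, a second application of the lemma removes the split alternative.

\begin{lemma}\label{lem:small}
A filled block over a disk with at most four punctures is short if it contains a bad disk.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sweep} we may assume that $Z$ is split. Use the notation of Lemma~\ref{lem:split}(2), and put $F'=R\cup E^\dn$ and $F''=R\cup E^\up$.

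If a top curve is parallel to $\bdd F'$, then the disk it bounds meets $\beta$ in a single essential arc, and $Z$ is short. So assume that no top curve is parallel to $\bdd F'$ and, symmetrically, that no bottom curve is parallel to $\bdd F''$. Since $F'$ contains a top curve and $F''$ a bottom curve, both have at least three punctures. From $|F'|+|F''|=|F|+|R|$ and $|R|\le|F|-2$ we get
\[
|R|=2,\qquad |F'|=|F''|=3.
\]

In a thrice-punctured disk, each nonperipheral essential curve misses exactly one essential arc, and these pairs are indexed by slopes. If two slopes have determinant $n\ge1$, then their curves meet $2n$ times, each curve meets the other arc $2n$ times, and the arcs meet $2n-2$ times.

The bottom curve of $Y^\up$ is $\bdd R$, and its bottom arc is $\beta$. No top curve misses $\beta$, so no top curve has this slope. Therefore $Y^\up$ is filled, and by symmetry so is $Y^\dn$. By Lemmas~\ref{lem:split}(1) and~\ref{lem:cut}, one of them, say $Y^\up$, contains a bad disk. By Lemma~\ref{lem:sweep} it is short or split. In either case, the intersection numbers above show that $n=1$ for the slopes of $\beta$ and of some top curve. The disk bounded by that curve meets $\beta$ in a single essential arc, so $Z$ is short.
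\end{proof}

\section{Distance $d$ links}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a geodesic of least weight, and let $C$ be its staircase.

\medskip
{\bf Claim 1:} Each block $Z_i$, $0<i<d$, is filled.

\emph{Proof of Claim 1:} Let $c$ be a top curve and $c'$ a bottom curve. Replacing $\gamma_{i-1}$ and $\gamma_{i+1}$ by $c$ and $c'$ can alter only the ends of the path, and gives a geodesic of the same weight. So $c$ and $c'$ intersect. If an essential arc of $F_i$ missed both, they would lie on the same side of it. Replacing $\gamma_i$ by the boundary of that side would lower $|F_i|$ and leave the other $F_j$ unchanged. This contradicts the choice of geodesic. \qed

\medskip
{\bf Claim 2:} $P^\up$ and $G_1$ are incompressible in $Z_0$, and likewise $P^\dn$ and $G_{d-1}$ in $Z_d$. Moreover, $4\le|C|\le(2b-4)d$.

\emph{Proof of Claim 2:} Up to an isotopy fixing $G_1$, the tangle $Z_0$ is $B^\up$ with neighborhoods of the chosen bridge disks removed. The scars are unpunctured disks. So a compressing disk or bridge disk in $Z_0$ gives one in $B^\up$ that misses the chosen disks and has the same intersection with $G_1$.

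A compression of $P^\up$ would cut off a rational tangle, and so supply a further bridge disk with shadow in $F_1$. This contradicts maximality. A compression of $G_1$ would give an upper curve disjoint from $\gamma_2$, and hence a path of length at most $d-1$.

If $|P^\up|=0$, then $\gamma_1$ is an upper curve. If $|P^\up|=1$, then $Z_0$ has at least two strands, and a compressing disk for $\bdd Z_0$ can be isotoped off $P^\up$. Both are impossible, so $|P^\up|\ge2$. Similarly $|P^\dn|\ge2$.

Finally, $|P^\up|\le|F_1|-2\le2b-4$, and the same bound holds for $P^\dn$. Each of the $d-2$ annuli $F_i\cap F_{i+1}$ has $2b-|G_i|-|G_{i+1}|\le2b-4$ punctures. \qed

\medskip
{\bf Claim 3:} If $C$ is compressible, then $\Sigma$ has a shortcut or a Montesinos step.

\emph{Proof of Claim 3:} A compressing disk lies in $X_0$ or $X_1$. Cut that ball across each of its cylinders. The cutting disks are incompressible by Claims 1 and 2 and Lemma~\ref{lem:split}(1). By Lemma~\ref{lem:cut}, some $Z_i$ contains a bad disk.

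Suppose that $i=0$; the case $i=d$ is symmetric. Since $P^\up$ is incompressible, the bad disk meets $G_1$ in a single essential arc. It therefore gives an upper curve that is crossed exactly once by some edge in $G_1$. This edge misses $\gamma_2$, so we have a shortcut.

Suppose that $0<i<d$. By Lemmas~\ref{lem:sweep} and~\ref{lem:small}, either $Z_i$ is a Montesinos step or it is short. In the latter case we may assume that a top curve $c$ bounds a disk $G\subset F_i$ that meets a bottom curve or a bottom arc in a single essential arc.

If it is a bottom curve $c'$, then some edge in $G$ crosses $c'$ once and misses $c$. If it is a bottom arc $\beta$, choose a bottom curve $c'$ missing $\beta$, and let $E$ be the side of $\beta$ that does not contain $c'$. The disk $E\cap G$ contains a puncture. Join it to a puncture of $G_i$ by an edge in $E\cup G_i$ that crosses $c$ once. This edge misses $c'$. In both cases $d(\D^\up,c)\le i-1$ and $d(c',\D^\dn)\le d-i-1$, so we have a shortcut. \qed

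\medskip
{\bf Claim 4:} If $\Sigma$ has a shortcut, then one band move lowers its distance.

\emph{Proof of Claim 4:} By symmetry, assume that the edge $a$ misses $c$ and crosses $c'$ once. Put $p=d(\D^\up,c)$ and $q=d(c',\D^\dn)$. We find an edge $e$ that meets $a$ only in one common endpoint and satisfies $d(\bdd\eta(e),\D^\dn)\le q$.

If $q=0$, take a lower shadow given by (P). If $q>0$, let $c''$ be the next curve on a shortest path from $c'$ to $\D^\dn$. The side of $c'$ not containing $c''$ contains one endpoint of $a$ and at least one other puncture. Choose $e$ in that side.

By (T), some half twist $\tau$ carries $e$ to $a$. Then $\bdd\eta(a)$ is within $q$ of $\tau(\D^\dn)$ and within $p+1$ of $\D^\up$. The new distance is at most $p+q+1\le d-1$. \qed

\medskip
{\bf Claim 5:} If $Z_i$ is a Montesinos step, then $b\ge4$, and one band move lowers the distance, or preserves it and lowers the weight.

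\emph{Proof of Claim 5:} We have $5\le|F_i|\le2b-2$, so $b\ge4$. By Lemma~\ref{lem:split}, after changing the ends of the geodesic if necessary, $\gamma_{i-1}$ misses $E^\up$ and $\gamma_{i+1}$ misses $E^\dn$. Choose arcs $f^\up\subset E^\up$ and $f^\dn\subset E^\dn$, each running from $\gamma_i$ to a puncture. Let $\delta^\up$ and $\delta^\dn$ be the boundaries of regular neighborhoods of $G_i\cup f^\up$ and $G_i\cup f^\dn$.

Regard $G_i$ as a single puncture. Then (T) gives a half twist $\tau$, about an edge in $F_i$, with $\tau(\delta^\dn)=\delta^\up$. After the corresponding band move,
\[
\gamma_0,\dots,\gamma_{i-1},\ \delta^\up,\ \tau(\gamma_{i+1}),\dots,\tau(\gamma_d)
\]
is a path of length $d$ from the upper curves to the lower curves. If it is not a geodesic, the distance has dropped. If it is, its $i$th disk has $|F_i|-1$ punctures and the other terms of the weight are unchanged. \qed

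\medskip
If $C$ is incompressible, Claim 2 gives conclusion (1). Otherwise Claims 3, 4 and 5 give conclusion (2) or (3).
\end{proof}

\begin{remark}\label{rem:two}
Two band moves always lower the distance. Take an upper shadow $s\subset F_1$ and an edge $e\subset G_1$, and join an endpoint of each by an edge otherwise disjoint from both. Applying (T) twice, we can reglue $B^\up$ so that $e$ becomes an upper shadow. The upper curve $\bdd\eta(e)$ then misses $\gamma_2$.
\end{remark}

\begin{proof}[Proof of Corollaries~\ref{cor:three} and~\ref{cor:genustwo}]
For $b=3$, conclusion (2) cannot occur. This gives the dichotomy in Corollary~\ref{cor:three} and the ``only if'' statement.

Every genus two Heegaard splitting is the double branched cover of a 3-bridge sphere \cite{BH}, and their distances agree (see \cite[Section 1]{BCJTT}). A half twist lifts to a Dehn twist. So conclusion (3) gives the second alternative of Corollary~\ref{cor:genustwo}.

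Suppose instead that there is an incompressible sphere with between $4$ and $2d$ punctures. Choose such a sphere $S$ with as few punctures as possible. It has no cut disk, that is, no once-punctured disk meeting $S$ exactly in an essential boundary curve. For surgery along one would give two spheres, each with at least four punctures and fewer than $S$. They would be incompressible, since $S$ is recovered by tubing them along $L$. By the equivariant loop theorem \cite{MY}, a compression of the lift of $S$ would give a compressing disk or a cut disk for $S$. So the lift is incompressible. Its genus is $|S|/2-1$, which proves Corollary~\ref{cor:genustwo}.

It remains to prove the ``if'' statement. An essential four-punctured sphere lifts to an incompressible torus. An incompressible surface of genus $g$ bounds the distance of every Heegaard splitting by $2g$ \cite{Ha}, so $d\le2$. If $\Sigma$ is banded, say that the edge $a$ crosses an upper curve once and misses a lower curve. By (P), $a$ also misses the upper curve $\bdd\eta(s_1\cup a\cup s_2)$. So again $d\le2$.
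\end{proof}

We end by showing that shortcuts and Montesinos steps can both be absent. The argument uses subsurface projections \cite{MM}; compare the construction of unique geodesics in \cite{IJK}.

\begin{proposition}\label{prop:examples}
For all $b\ge3$ and $d\ge2$, there is a bridge sphere with $b$ bridges and distance $d$ that has no shortcut and no Montesinos step. Its staircase is essential and has exactly $(2b-4)d$ punctures.
\end{proposition}

\begin{proof}
Let $\gamma$ bound a twice-punctured disk. Every essential curve other than $\gamma$ projects to the arc and curve complex of the complementary disk. Write $d_\gamma(x,y)$ for the diameter of the union of two such projections. There is a constant $\kappa$ with the following properties.
\begin{itemize}
\item If $x$ and $y$ meet at most twice, then $d_\gamma(x,y)\le\kappa$ \cite{MM}.
\item If $\delta\ne\gamma$ also bounds a twice-punctured disk and $x\ne\gamma,\delta$, then $\min\{d_\gamma(x,\delta),d_\delta(x,\gamma)\}\le\kappa$ \cite{Be}.
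\end{itemize}
Call a sequence of essential curves a \emph{chain} if consecutive terms meet at most twice. The ends of a chain of length $n$ that avoids $\gamma$ satisfy $d_\gamma\le\kappa n$.

Choose a path $\gamma_0,\dots,\gamma_d$ of curves bounding twice-punctured disks $G_i$, such that $d_{\gamma_i}(\gamma_{i-1},\gamma_{i+1})$ is very large compared with $\kappa d$ for $0<i<d$. This can be done one curve at a time, using pseudo-Anosov maps of the complementary disks $F_i$. The $\gamma_i$ are distinct: a closest repetition $\gamma_j=\gamma_l$ with $j<l$ would give a chain of length less than $d$ from $\gamma_{j+2}$ to $\gamma_j$ avoiding $\gamma_{j+1}$. It follows that $d_{\gamma_i}(\gamma_j,\gamma_l)$ is large whenever $j<i<l$.

Build $B^\up=Z_0\cup U^\up$ as follows. Give $U^\up$ a single bridge, with shadow in $G_0$. Let $Z_0$ be a rational tangle with $b-1$ strands, marked by $G_1$, that has no bad disk. For example, take the upper tangle of a bridge sphere and mark a neighborhood of a lower shadow. For $b=3$ use a 2-bridge sphere of the trefoil. For $b\ge4$ use a $(b-1)$-bridge sphere of distance at least three, which exists by \cite{JM}. Build $B^\dn$ symmetrically.

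The only top curve in $U^\up$ is $\gamma_0$. Indeed, the disk bounded by $\gamma_0$ cuts $U^\up$ into a product and a one-strand rational tangle. An outermost arc argument makes any other compressing disk disjoint from it, and its boundary is then parallel to $\gamma_0$.

Let $c$ be an upper curve in minimal position with $\gamma_1$. Make its disk meet $P^\up$ in arcs only. No outermost subdisk lies in $Z_0$, since it would be bad. So either $c=\gamma_0$, or $c$ meets $\gamma_1$ at least four times and contains a top arc. In both cases $d_{\gamma_1}(c,\gamma_0)\le2$. Thus $d_{\gamma_1}(c,\gamma_i)$ is large for $1<i<d$, and therefore $d_{\gamma_i}(c,\gamma_1)\le\kappa$. The symmetric statements hold for lower curves.

Consequently $d_{\gamma_i}(c,c')$ is large for every upper curve $c$, every lower curve $c'$ and $0<i<d$. A chain of length at most $d$ from $c$ to $c'$ must then have $\gamma_1,\dots,\gamma_{d-1}$ as its interior terms. The same estimates force them to occur in order. The previous paragraph then gives $c=\gamma_0$ and $c'=\gamma_d$. So the distance is $d$ and the geodesic is unique.

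A shortcut with edge $a$ would give a chain of length at most $d$ through $\bdd\eta(a)$ in which two consecutive terms intersect essentially. A split block would give $d_{\gamma_i}(\gamma_{i-1},\gamma_{i+1})\le3$. Neither is possible, so the staircase is incompressible by Claim 3. Each of the $d$ terms counted in Claim 2 equals $2b-4$.
\end{proof}

\section{Questions}

\subsection{More than three bridges}
Lemma~\ref{lem:small} depends on the thrice-punctured disk, and its proof does not extend to larger blocks. This is the only reason that the weight appears in the statement of Theorem~\ref{thm:main}.

\begin{question}
Suppose that $b\ge4$ and that $L$ has no essential meridional sphere. Must one band move lower the distance of $\Sigma$?
\end{question}

\subsection{The number of punctures}
The staircases of Proposition~\ref{prop:examples} attain the bound in conclusion (1), but we have not excluded other essential spheres with fewer punctures.

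\begin{question}
Is the bound $(2b-4)d$ optimal?
\end{question}

\end{document}
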